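\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
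\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Flexibility for direction-dependent operators]{Flexibility of the critical Sobolev equation for direction-dependent local-nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive entire solutions of the critical Sobolev equation for sums of one-dimensional operators, nonlocal in some directions and local in the others. For the Laplacian and the fractional Laplacian, every such solution is a single bubble. We show that this classification of Caffarelli--Gidas--Spruck type breaks down above an explicit dimension. Continuous positive solutions with infinite energy exist, and they are dense in the set of all nonnegative supersolutions. If all directions have the same order $\alpha\in(0,2)$, this happens whenever $d>2+3\alpha$. The construction uses the failure of the Harnack inequality to hold clouds of bubbles in place by small positive sources located far away.
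\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with positive solutions of
\begin{align}\label{eq:main}
-Lu=u^p\quad\text{in }\R^d,\qquad -L=\sum_{k=1}^{d_1}(-\partial_{kk})^{\alpha_k/2}-\sum_{k=d_1+1}^{d}\partial_{kk}.
\end{align}
Here $d=d_1+d_2$ and $\alpha_1,\dots,\alpha_{d_1}\in(0,2)$. We put $\alpha_k=2$ for $k>d_1$ and
\[
\beta=\sum_{k=1}^d\frac1{\alpha_k},\qquad p=\frac{\beta+1}{\beta-1}.
\]
Thus \eqref{eq:main} is the Euler--Lagrange equation of the Sobolev inequality on which the regularity theory of \cite{ChKa20,CKW19} rests.

For $L=\Delta$, Caffarelli, Gidas and Spruck \cite{CGS89} proved that every positive entire solution is a translate and dilate of one function of finite energy, the bubble. No condition at infinity is needed. The same is true for the fractional Laplacian \cite{CLO06,Li04}. The operator in \eqref{eq:main} shares with these operators the Sobolev inequality, the weak Harnack inequality and H\"older estimates, with constants that remain bounded as $\alpha_k\nearrow2$ \cite{CKW19}. In general it does not satisfy the full Harnack inequality. We show that this difference changes the nonlinear theory completely: \emph{every supersolution of \eqref{eq:main} is a limit of continuous positive entire solutions.}

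Three examples illustrate the range of the result. The first is $\sum_{k=1}^d(-\partial_{kk})^{\alpha/2}$ with $d\ge8$ and any $\alpha\in(0,2)$, however close to $2$. The second is the same operator in $\R^3$ with $\alpha<1/3$. The third is the local-nonlocal operator $\sum_{k=1}^3(-\partial_{kk})^{1/2}-\sum_{k=4}^8\partial_{kk}$ in $\R^8$.

\subsubsection*{Scaling and notion of solution}
For $\lambda>0$ let
\[
D_\lambda x=(\lambda^{1/\alpha_k}x_k)_{k=1}^d,\qquad M_\lambda(x)=x+D_\lambda(-1,1)^d,\qquad M_\lambda=M_\lambda(0).
\]
The semigroup $P_t=e^{tL}$ has the kernel $h_t(x)=\prod_k h_t^k(x_k)$, where $h^k_t$ is the one-dimensional symmetric $\alpha_k$-stable density. For $\beta>1$ the Green function is $G=\int_0^\infty h_t\d t$, and we write $Gf=G*f$.

\begin{definition}\label{def:sol}
A \emph{positive solution} of \eqref{eq:main} is a continuous function $u:\R^d\to(0,\infty)$ such that $u=G(u^p)$ at every point. A \emph{supersolution} is a function $0\le v\in L^1_\loc(\R^d)$ such that, for every $t>0$,
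\begin{align}\label{eq:super}
v\ge P_tv+\int_0^tP_s(v^p)\d s\quad\text{a.e.}
\end{align}
\end{definition}

Inequality \eqref{eq:super} is the integrated form of $-Lv\ge v^p$. For the Riesz kernel, positive solutions in the above sense are classified in \cite{CLO06,Li04}. A positive solution that lies in $L^p(\R^d)$ satisfies \eqref{eq:main} in the sense of distributions.

\subsubsection*{Assumption and main results}
Let $\alpha_0=\min_k\alpha_k$. The following condition is in force throughout.

\begin{assumption}\label{ass}
$\beta>3+2/\alpha_0$ and $d_2\le2d_1+2$.
\end{assumption}

If $d_2=0$ and all orders equal $\alpha$, it reads $d>2+3\alpha$.

\begin{theorem}[Density of solutions]\label{thm:main}
The closure in $L^1_\loc(\R^d)$ of the set of positive solutions of \eqref{eq:main} is the set of all supersolutions. More precisely, for every supersolution $v$, every compact set $K$ and every $\theta>0$ there is a positive solution $u\in L^p(\R^d)$ with
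\[
\|u-v\|_{L^1(K)}<\theta,\qquad\int_{\R^d}u^{p+1}\d x=\infty,\qquad\sup_{\R^d}u=\infty .
\]
\end{theorem}

\begin{corollary}[Failure of the classification]\label{cor:main}\leavevmode
\begin{itemize}
\item[(i)] Every convex combination of positive solutions, for instance of Sobolev extremals with arbitrary centres and scales, is a limit of positive solutions in $L^1_\loc$.
\item[(ii)] There is a positive solution which, for every $k$, fails to be unimodal on some line parallel to $e_k$. In particular, it is not symmetric decreasing in any coordinate.
\item[(iii)] The local energies $\int_{M_1}u^{p+1}\d x$ of positive solutions have no common bound.
\end{itemize}
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] For $d\ge8$ and equal orders, Theorem~\ref{thm:main} holds for every $\alpha<2$, whereas the classification holds for $\alpha=2$. Unlike the estimates of \cite{CKW19}, the classification is therefore not robust.
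\item[(ii)] The proof uses neither uniqueness nor nondegeneracy of the Sobolev extremals.
\item[(iii)] The first inequality in Assumption~\ref{ass} is the natural limit of the construction, but we do not prove that it is necessary. We also leave open whether \emph{bounded} positive solutions have finite energy.
\end{itemize}
\end{remark}

\subsubsection*{Strategy of the proof}
Put $a=(\beta-1)/2$. A bubble $U$ concentrated on $M_\lambda(x)$ has mass $\int U^p\approx\lambda^a$. A cloud of about $\lambda^{-a}$ bubbles can therefore imitate a given source $g\ge0$. Each bubble then feels a force of order $\lambda^a$ from the others, which drives it to expand.

The Green function of $L$ is singular along the nonlocal coordinate axes. A source of mass $\vartheta\lambda^a$ in a thin tube around the $k$-th axis through $x$, at a fixed distance from $x$, exerts a force of order $\vartheta\lambda^{1+1/\alpha_k}$ on the bubble. If $a>1+1/\alpha_k$, this force dominates even for very small $\vartheta$, and two such tubes fix the position and the scale of the bubble. We can thus trade $g$ for a cloud together with a much smaller source $g'\ge0$ that lies much farther away. Iteration sends the source to infinity. We vary the directions of the tubes so that the later clouds are hardly visible from any compact set. This makes the limit continuous.

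\subsubsection*{Related literature}
The regularity theory for direction-dependent operators with measurable coefficients is developed in \cite{ChKa20,CKW19}. The failure of the Harnack inequality and the singularities of the Green function for singular stable operators are studied in \cite{BaCh10,BoSz07}. In the purely nonlocal case, extremals of the Sobolev inequality are obtained in \cite{CKW23}. That work is the closest predecessor concerning \eqref{eq:main}. We are not aware of an earlier result on solutions of \eqref{eq:main} with infinite energy.

Recent work shows that rigidity often survives the loss of conformal invariance. The subcritical Lane--Emden conjecture is proved in \cite{OAI26}, and its fractional version in \cite{MeWe26}. Without any energy assumption, positive solutions are classified in \cite{GHPY26} for the critical Lane--Emden system and in \cite{Le26} for critical anisotropic $p$-Laplace equations. Theorem~\ref{thm:main} shows that such a classification does not extend to all scale-invariant symmetric L\'evy operators.

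Other kinds of flexibility are known. Every function is locally almost $s$-harmonic \cite{DSV17}, but this requires large exterior data of both signs. For the Laplacian there are positive weak solutions with prescribed singular sets \cite{MaPa96,ChLi99}. Our solutions are positive, entire and free of singularities.

Several of our tools are classical in origin. The number of bubbles serves as a large parameter in \cite{WeYa10}. Minimizing near a compact set of ground states in order to avoid nondegeneracy is in the spirit of \cite{ByJe07}. Inequalities of 3G type are standard for Schr\"odinger perturbations, see \cite{BHJ08}; we prove the version needed here.

\subsubsection*{Outline}
Section~\ref{sec:prel} contains kernel estimates. Section~\ref{sec:fam} introduces the stable families on which the induction runs. In Section~\ref{sec:bubble} we steer a single bubble. Clouds of bubbles are constructed in Section~\ref{sec:cloud} and corrected to solutions in Section~\ref{sec:glue}. The main results are proved in Section~\ref{sec:proof}. The appendix treats the compactness of the set of extremals.

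\section{Preliminaries}\label{sec:prel}

In this section we fix notation and prove two estimates that are used in all later sections.

Let $a=(\beta-1)/2$ and $q=(p+1)/p$. Then $p=1+1/a$ and $a(p+1)=\beta$. Assumption~\ref{ass} gives
\begin{align}\label{eq:a}
a>1+1/\alpha_0,\qquad 1<p<2,\qquad d_1\ge3.
\end{align}
We write $\la f,g\ra=\int fg\d x$, and $L_c^\infty$ denotes the bounded functions with compact support. The energy space $\dot H$ is the completion of $C_c^\infty$ with respect to $\cE(u,u)=\la-Lu,u\ra$.

The \emph{rescaling} of a function $u$ to $M_\lambda(x_0)$ is $\lambda^{-a}u(D_{1/\lambda}(x-x_0))$. For right-hand sides the factor is $\lambda^{-a-1}$. Rescaling preserves the relation $u=Gf$, the pairing $\la u,f\ra$, the energy and $\|u\|_{p+1}$. It multiplies $\int f$ by $\lambda^a$.

\subsection{Kernels}
The densities $h_t^k(x)=t^{-1/\alpha_k}h_1^k(t^{-1/\alpha_k}x)$ are even and decreasing in $|x|$. If $\alpha_k<2$, then $h_1^k(x)\asymp(1+|x|)^{-1-\alpha_k}$, and $t^{-1}h^k_t$ converges vaguely on $\R\setminus\{0\}$ to the L\'evy measure as $t\to0$, see \cite{Sat99}. Set
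\[
G_\lambda=\int_\lambda^\infty h_t\d t,\qquad Z=G_1=Gh_1 .
\]
Since $\|h_t\|_r=c\,t^{-\beta(1-1/r)}$, the following facts hold. The first one is taken from \cite{Var85}.
\begin{itemize}
\item $G:L^r\to L^s$ is bounded if $1<r<\beta$ and $1/s=1/r-1/\beta$. In particular, $G$ maps $L^q$ into $\dot H\subset L^{p+1}$. For $V\in L^\beta$, the map $z\mapsto G(Vz)$ is compact on $L^{p+1}$, as one sees by truncating $V$ and the time integral.
\item If $r<\beta<s$, then $G$ maps $L^r\cap L^s$ boundedly into $C_b(\R^d)$.
\item $G\in L^r_\loc$ for $r<\beta/(\beta-1)$. The function $Z$ is positive, continuous, tends to zero at infinity and belongs to $L^p$.
\end{itemize}
Moreover, $G|f|\le C_fZ$ for $f\in L^\infty_c$. Since $h_t(x+y)\le Ch_{4t}(x)$ for $t\ge1$ and $y\in M_1$, we also have
\begin{align}\label{eq:slow}
Z(x+y)\le C_\kappa Z(x)\qquad\text{for }x\in\R^d,\ y\in M_\kappa .
\end{align}

\subsection{A 3G inequality}
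We use the scale-invariant Kato norm $\|V\|_*=\sup_xG|V|(x)$.

\begin{lemma}\label{lem:3G}
For all measurable $V$ and $f\ge0$, and all $x,y\in\R^d$,
\begin{align}\label{eq:3G}
G(|V|\,Gf)(x)\le C\|V\|_*\,Gf(x),\qquad Z(x)Z(y)\le C\,G(x-y).
\end{align}
\end{lemma}

\begin{proof}
Let $0<s\le t$ and $x,y\in\R$. We claim that $\min\{h^k_s(x),h^k_t(y)\}\le Ch^k_{4t}(x+y)$. If $|x+y|\le t^{1/\alpha_k}$, this follows from $h_t^k(y)\le h_t^k(0)$. Otherwise one of $|x|,|y|$ is at least $w=|x+y|/2\ge t^{1/\alpha_k}/2$, and $h^k_\sigma(w)\le Ch^k_{4t}(2w)$ for all $\sigma\le t$, both in the stable and in the Gaussian case. Consequently, for $x,y\in\R^d$,
\begin{align}\label{eq:3P}
h_s(x)h_t(y)\le Ch_{4t}(x+y)\prod_k\big(h_s^k(x_k)+h_t^k(y_k)\big).
\end{align}
The product is at most $Cs^{-\beta}$. Integration over $1\le s\le t$ and symmetry give the second inequality.

For the first one, apply \eqref{eq:3P} to $h_s(x-y)h_t(y-z)$, expand the product, and use $h^k_t\le Ch^k_{t+s}=Ch_s^k*h_t^k$. We obtain
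\[
\int h_s(x-y)|V(y)|h_t(y-z)\d y\le Ch_{4t}(x-z)\sum_{J\subset\{1,\dots,d\}}\int P_s|V|\d m_J ,
\]
where $m_J=\prod_{k\in J}\delta_{x_k}(\mathrm dw_k)\prod_{k\notin J}h^k_t(w_k-z_k)\d w_k$ is a probability measure that does not depend on $s$. The integral of the right-hand side over $0<s\le t<\infty$ is at most $C\|V\|_*G(x-z)$. The region $s\ge t$ is symmetric. It remains to integrate against $f(z)\d z$.
\end{proof}

Since $Z^{p-1}\in L^{a+1}\cap L^\infty$ and $a+1<\beta$, we have
\begin{align}\label{eq:Z}
\|Z^{p-1}\|_*<\infty,\qquad G(Z^p)\le CZ,\qquad\tau_\kappa:=\|Z^{p-1}\one_{M_\kappa^c}\|_*\to0\quad(\kappa\to\infty).
\end{align}

\subsection{Decay of functions with finite energy}

\begin{lemma}\label{lem:decay}
Let $z\in L^{p+1}$ satisfy $|z|\le c\,G(|z|^p+Z^{p-1}|z|+Z^p)$. Then $|z|\le CZ$. For fixed $c$, the constant is uniform when $z$ ranges over a compact subset of $L^{p+1}$.
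\end{lemma}

\begin{proof}
Let $V=c(|z|^{p-1}+Z^{p-1})\in L^\beta$ and $\beta/(\beta-1)<r<\infty$. Write $V=V_1+V_2$ with $V_2\in L^\infty_c$ and with $\|V_1\|_\beta$ so small that $Af=G(V_1f)$ has norm at most $1/2$ on $L^{p+1}$ and on $L^r$. Then $|z|\le\sum_nA^nG(V_2|z|+cZ^p)$. Hence $z\in L^s$ implies $z\in L^r$ whenever $1/s-1/r\le1/\beta$. After finitely many steps, $z$ lies in $L^r$ for every such $r$, including $r=p$.

It follows that $z$ is bounded and $V\in L^{a+1}\cap L^\infty$. For large $\kappa$, the function $V_1=V\one_{M_\kappa^c}$ is therefore small both in $L^\beta$ and in $\|\cdot\|_*$. With this choice, the same series and Lemma~\ref{lem:3G} give $|z|\le CZ$. All choices can be made uniformly on compact sets.
\end{proof}

\section{Stable families}\label{sec:fam}

The solutions that appear in the construction may be degenerate. We therefore embed each of them into a finite-dimensional family of approximate solutions on which it minimizes the energy.

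\begin{definition}\label{def:fam}
Let $0\le g\in L_c^\infty$, let $\Xi\subset\R^n$ be compact, and let $y_i,y_i^0\in L^\infty_c$ for $1\le i\le n$. Put $\ell_i=\ell_i^\xi=y_i-\xi_iy_i^0$. A \emph{family with source $g$} is a continuous map $\Xi\ni\xi\mapsto(u_\xi,c(\xi))\in L^{p+1}\times\R^n$ with the following properties.
\begin{itemize}
\item[(i)] $u_\xi=G\big((u_\xi)_+^p+g+c\cdot\ell\big)$, and $\la\ell_i,u_\xi\ra=0$, $\la y_i^0,u_\xi\ra>0$ for all $i$.
\item[(ii)] With $V=p(u_\xi)_+^{p-1}$, the system
\begin{align}\label{eq:lin}
z=G(Vz+e+b\cdot\ell),\qquad\la\ell_i,z\ra=\omega_i\quad(1\le i\le n)
\end{align}
has only the trivial solution $(z,b)\in L^{p+1}\times\R^n$ when $e=0$ and $\omega=0$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:decay}, $|u_\xi|\le CZ$. The system \eqref{eq:lin} is Fredholm of index zero, so it is uniquely solvable for $e\in L^q$ and $\omega\in\R^n$. By the implicit function theorem, a family is locally the restriction of a $C^1$ map. Differentiating the constraints gives $\la\ell_k,\partial_iu_\xi\ra=\delta_{ik}\la y_i^0,u_\xi\ra$. Hence the \emph{reduced energy} satisfies
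\begin{align}\label{eq:grad}
\Phi(\xi):=\frac12\cE(u_\xi,u_\xi)-\int\frac{(u_\xi)_+^{p+1}}{p+1}\d x-\la g,u_\xi\ra,\qquad\partial_i\Phi=c_i\la y_i^0,u_\xi\ra .
\end{align}

A \emph{polyhedron} is a connected finite union of closed boxes with nonempty interior. Any two of its points are joined within it by a polygonal path of bounded length.

\begin{definition}
A family is \emph{stable} if $\Xi$ is a polyhedron and $\min_{\partial\Xi}\Phi>\min_\Xi\Phi$. For $n=0$, the set $\Xi$ is a point and every family is stable.
\end{definition}

At a minimizer $\xi$ of a stable family we have $c(\xi)=0$. Hence $u_\xi\ge0$ and $u_\xi=G(u_\xi^p+g)$.

\begin{lemma}\label{lem:green}
For every family there is a constant $C$ such that the solution of \eqref{eq:lin} satisfies
\[
|z|\le C\big(G|e|+|\omega|Z\big),\qquad|b|\le C\big(\la Z,|e|\ra+|\omega|\big)
\]
for all $\xi\in\Xi$, $e\in L^q$ and $\omega\in\R^n$.
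\end{lemma}

\begin{proof}
All constants are uniform in $\xi$ by compactness. By (ii), the $\ell_i$ are linearly independent, so the matrix $\la\ell_i,G\ell_k\ra$ is invertible. Subtracting from $z$ a combination of the $G\ell_k$ changes $e$ by $O(|\omega|Z^p)$ and reduces the claim to $\omega=0$. Pairing the equation with $\ell_i$ then gives
\[
|b|\le C\big(\la Z,|e|\ra+\la Z^p,|z|\ra\big).
\]
Let $B=M_\kappa$ with $\kappa$ large. A Neumann series as in Lemma~\ref{lem:decay} yields
\[
|z|\le C\big(G(\one_B|z|)+G|e|+|b|Z\big).
\]
Insert this inequality into itself $m>\beta$ times. By Lemma~\ref{lem:3G}, the last two terms are reproduced up to constants. By Young's inequality, $(\one_BG\one_B)^m$ maps $L^1$ into $L^\infty$. Therefore
\begin{align}\label{eq:star}
|z|\le C\,G|e|+C\big(\la Z,|e|\ra+\la Z^p,|z|\ra\big)Z .
\end{align}
If $|e|\le Z^p$, then $\la Z^p,|z|\ra\le C\|z\|_{p+1}\le C$, and so $|z|\le CZ$. For general $e$, let $z'$ be the solution for the datum $e'=Z^p\operatorname{sgn}z$. By the symmetry of $G$,
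\[
\la Z^p,|z|\ra=\la e',z\ra=\la e,z'\ra\le C\la Z,|e|\ra .
\]
Finally, $\la Z,|e|\ra Z\le C\,G|e|$ by \eqref{eq:3G}. Now \eqref{eq:star} gives the claim.
\end{proof}

The next lemma starts the induction.

\begin{lemma}\label{lem:start}
Every supersolution $v$ is a limit in $L^1_\loc$ of functions that form stable families with $n=0$ and nonzero sources.
\end{lemma}

\begin{proof}
We first approximate $v$ by functions $u=Gf$ with $u^p\le f\in L^q$. We may assume $v\not\equiv0$. By \eqref{eq:super}, $P_sv$ is nonincreasing in $s$ and tends to $v$ in $L^1_\loc$ as $s\to0$. Since $\int_0^\infty(P_sv)^p\d s\le v$, it tends to zero as $s\to\infty$. For small $t>0$ put
\[
\tilde v=\frac1t\int_0^tP_sv\d s,\qquad F=\frac{v-P_tv}{t}.
\]
Then $\tilde v$ is close to $v$ and $GF=\tilde v$. By Jensen's inequality, $F\ge\tilde v^p$. Schur's test shows that $\int(F/\tilde v)\varphi^2\d x\le\cE(\varphi,\varphi)$ for $\varphi\in\dot H$.

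Let $0<\vartheta<1$ and $F_\kappa=\min\{\vartheta F,\kappa\}\one_{M_\kappa}$. Define $u_0=0$ and $u_{m+1}=G(\max\{F_\kappa,u_m^p\})$. This sequence lies in $\dot H$, increases, and is bounded by $\vartheta\tilde v$. Moreover,
\[
\cE(u_m,u_m)\le\la F_\kappa,u_m\ra+\vartheta^{p-1}\int\frac F{\tilde v}u_m^2\d x\le\la F_\kappa,u_m\ra+\vartheta^{p-1}\cE(u_m,u_m).
\]
Hence the limit $u$ lies in $L^{p+1}$, and $u=Gf$ with $f=\max\{F_\kappa,u^p\}\in L^q$. As $GF_\kappa\le u\le\tilde v$, the function $u$ is close to $\tilde v$ if $\vartheta$ is close to $1$ and $\kappa$ is large.

For $0<s<1$ we have $su=G((su)^p+g_s)$ with $0\le g_s=sf-s^pu^p\in L^q$. The operator $z\mapsto G(pu^{p-1}z)$ is compact, so the linearization at $su$ is invertible for all $s$ outside a countable set. Choose such an $s$ close to $1$. Then approximate $g_s$ in $L^q$ by nonzero functions $0\le g\in L^\infty_c$ and apply the implicit function theorem.
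\end{proof}

\section{Steering a single bubble}\label{sec:bubble}

In this section we show that two distant tubes of positive source confine a bubble and prescribe its mass.

Let $S$ be the best constant in $S\|u\|_{p+1}^2\le\cE(u,u)$. Let $\cM$ be the set of nonnegative extremals $U$ with $\int U^{p+1}\d x=S^\beta$. They satisfy $U=G(U^p)$. By Lemma~\ref{lem:extremals}, $\cM$ consists of the rescalings of the elements of a nonempty compact set $\cM_0\subset L^{p+1}$. By Lemma~\ref{lem:decay}, $U\le CZ$ on $\cM_0$.

For $k\le d_1$, let $\hat x\in\R^{d-1}$ denote $x$ without its $k$-th coordinate, and let $\hat P_t$ be the semigroup in these variables. Put $\beta_k=\beta-1/\alpha_k>2$. Let $\cH_k$ be the set of functions
\begin{align}\label{eq:H}
H_k(x)=\int_0^\infty t\,\hat P_t\psi_k(\hat x)\d t,\qquad0\le\psi_k\in L^\infty_c(\R^{d-1}),\quad\psi_k\not\equiv0 .
\end{align}
These functions are positive, bounded and continuous, and they tend to zero as $|\hat x|\to\infty$. The set $\cH_k$ is invariant under sums, positive multiples and composition with $D_\mu$.

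\begin{proposition}\label{prop:model}
Let $k\ne l$ be indices in $\{1,\dots,d_1\}$. There is a family $(w_\eta)_{\eta\in\Theta_0}$ with source $0$, with $y_i^0=\one_{M_1}$ for all $i$ and with reduced energy $\Phi_0$, that has the following property. Write $w_\eta=Gf_\eta$ with $f_\eta=(w_\eta)_+^p+c(\eta)\cdot\ell$.

For every $\delta>0$ there are a polyhedron $\Theta\subset\Theta_0$, a point $\eta^*\in\Theta$, a function $H\in\cH_k+\cH_l$ and $c_0>0$ such that $|\int f_\eta\d x-1|\le\delta$ on $\Theta$ and, for all small $\eps>0$,
\begin{align}\label{eq:barrier}
\Phi_0(\eta)-\eps\la f_\eta,H\ra\ge\Phi_0(\eta^*)-\eps\la f_{\eta^*},H\ra+c_0\eps\qquad\text{for }\eta\in\partial\Theta .
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: Confinement.} Fix $H_k\in\cH_k$ and $H_l\in\cH_l$, and put $F_k(U)=\la U^p,H_k\ra$. Let $U$ be the rescaling of an element of $\cM_0$ to $M_\mu(x_0)$. By \eqref{eq:slow}, the function $\int U^p\d x_k$ has integral at most $C\mu^a$ and is bounded by $C\mu^{a-\beta_k}$. Hence
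\[
F_k(U)\le C\min\Big\{\mu^a,\ \mu^a\int_0^\infty t(t+\mu)^{-\beta_k}\d t\Big\}\le C\min\{\mu^a,\mu^{1+1/\alpha_k-a}\}.
\]
By \eqref{eq:a}, a positive lower bound on $F_k(U)$ confines $\mu$ to a compact subset of $(0,\infty)$. Since $H_k$ decays, it also bounds all coordinates of $x_0$ except the $k$-th, on which $F_k$ does not depend. Thus $F_k$ attains its supremum on $\cM$, and so does $F_l$. As both are positive, we can choose $F'$ with
\[
\max\{\sup F_k,\sup F_l\}<F'<\sup(F_k+F_l).
\]
On $\cK=\{U\in\cM:F_k(U)+F_l(U)\ge F'\}$ both functionals have a positive lower bound. So $\cK$ is compact.

\textbf{Step 2: The mass.} The function $\phi(t)=\max_{\cK}\la U^p,H_k+H_l+t\ra$ is convex. Choose a small $t>0$ at which it is differentiable, and let $\cK_0$ be the compact set of maximizers. Every $U\in\cK_0$ satisfies $F_k(U)+F_l(U)>F'$ and $\int U^p\d x=\phi'(t)$. After dilating $\cK$, $H_k$ and $H_l$, we may assume $\phi'(t)=1$.

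\textbf{Step 3: The family.} Let $y^0=\one_{M_1},y_1,y_2,\ldots\in L^\infty_c$ be linearly independent with dense span in $L^q$. Put $\eta_i(U)=\la y_i,U\ra/\la y^0,U\ra$ for $i\le n$. By compactness, if $n$ is large, then
\begin{align}\label{eq:high}
p\int U^{p-1}\zeta^2\d x\le\tfrac12\cE(\zeta,\zeta)
\end{align}
for all $U\in\cK_0$ and all $\zeta\in\dot H$ orthogonal to $y^0,y_1,\dots,y_n$.

Let $(z,b)$ solve the homogeneous system \eqref{eq:lin} at $U\in\cK_0$, with parameter $\eta(U)$. Testing with $U$ gives $\int U^pz\d x=\cE(z,U)=p\int U^pz\d x$, so these quantities vanish. Testing with $z$ gives $\cE(z,z)=p\int U^{p-1}z^2\d x$. For a suitable $s\in\R$, the function $\zeta=z-sU$ is orthogonal to $y^0,\dots,y_n$, and
\[
\cE(\zeta,\zeta)=p\int U^{p-1}z^2\d x+s^2\int U^{p+1}\d x\le p\int U^{p-1}\zeta^2\d x .
\]
By \eqref{eq:high}, $\zeta=0$. It follows that $z=0$ and $b=0$.

The implicit function theorem now shows that $U\mapsto\eta(U)$ is locally injective on $\cK_0$. The pairs in $\cK_0$ whose distance exceeds a given positive number are separated by finitely many $\eta_i$. After increasing $n$, the map is therefore injective. The local solution branches then fit together to a family $(w_\eta)$ on a compact neighbourhood $\Theta_0$ of $\eta(\cK_0)$, with $w_{\eta(U)}=U$. We take $\Theta_0$ so small that $\la f_\eta,H_k+H_l\ra>F'$ on it.

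\textbf{Step 4: The barrier.} The constraints give $\cE(w_\eta,w_\eta)=\int(w_\eta)_+^{p+1}\d x>0$. By the Sobolev inequality, $\Phi_0(\eta)\ge S^\beta/(2\beta)$, with equality exactly if $w_\eta\in\cM$. In that case $w_\eta\in\cK$ and $f_\eta=w_\eta^p$. Then $\la f_\eta,H_k+H_l+t\ra<\phi(t)$ unless $\eta\in\eta(\cK_0)$.

Choose a finite union of boxes in $\Theta_0$ that contains $\eta(\cK_0)$ in its interior and on which $|\int f_\eta\d x-1|\le\delta$. Let $\Theta$ be a component containing a point $\eta^*\in\eta(\cK_0)$. By compactness there is $c_0>0$ such that each $\eta\in\partial\Theta$ satisfies
\[
\Phi_0(\eta)\ge\Phi_0(\eta^*)+2c_0\qquad\text{or}\qquad\la f_{\eta^*}-f_\eta,H_k+H_l+t\ra\ge2c_0 .
\]
The functions $H=H_k+H_l+tH_k(D_{1/\mu}\,\cdot)/H_k(0)$ converge boundedly to $H_k+H_l+t$ as $\mu\to\infty$. Since $|f_\eta|\le CZ^p$ and $\Phi_0\ge\Phi_0(\eta^*)$, inequality \eqref{eq:barrier} holds for large $\mu$.
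\end{proof}

We now realize $H$ as the potential of two distant tubes. Fix $R\ge1$, and let $n_i=\lim_{t\to0}t^{-1}\int_R^{2R}h_t^i\d x>0$. With the functions $\psi_k,\psi_l$ that belong to $H$ by \eqref{eq:H}, put
\begin{align}\label{eq:gamma}
\gamma^\lambda(x)=\sum_{i\in\{k,l\}}\frac1{n_i\lambda}\one_{[R,2R]}(\lambda^{1/\alpha_i}x_i)\,\psi_i(\hat x),
\end{align}
where $\hat x$ omits the $i$-th coordinate.

\begin{lemma}\label{lem:tube}
As $\lambda\to0$, the quantity $\la Z,\gamma^\lambda\ra$ stays bounded, and $\la w_\eta,\gamma^\lambda\ra\to\la f_\eta,H\ra$ uniformly on $\Theta$.
\end{lemma}

\begin{proof}
The $i$-th term of $P_t\gamma^\lambda(x)$ equals
\[
\hat P_t\psi_i(\hat x)\,\frac1{n_i\lambda}\int_R^{2R}h^i_{\lambda t}(s-\lambda^{1/\alpha_i}x_i)\d s .
\]
It tends to $t\hat P_t\psi_i(\hat x)$. For $x$ in a compact set and small $\lambda$, it is bounded by $Ct\hat P_t\psi_i(\hat x)$. Thus $G\gamma^\lambda\to H$ pointwise and locally boundedly. In particular, $\la Z,\gamma^\lambda\ra\le G\gamma^\lambda(0)\le C$. By Lemma~\ref{lem:3G},
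\[
\la Z^p\one_{M_\kappa^c},G\gamma^\lambda\ra\le C\tau_\kappa\la Z,\gamma^\lambda\ra\le C\tau_\kappa .
\]
The claim follows from $\la w_\eta,\gamma^\lambda\ra=\la f_\eta,G\gamma^\lambda\ra$ and $|f_\eta|\le CZ^p$.
\end{proof}

\section{Clouds of bubbles}\label{sec:cloud}

This section and the next one establish the induction step. Let $Q_T=[-T,T]^d$ and
\[
\Omega_T=\{x\in\R^d:\ |x_k|<T\text{ for at most one index }k\le d_1\}.
\]
Let $\pi(x)$ be a pair of indices at which the two smallest of $|x_1|,\dots,|x_{d_1}|$ are attained.

\begin{proposition}[Induction step]\label{prop:step}
There is $C_*=C_*(\alpha_1,\dots,\alpha_d)$ with the following property. Let $(u_\xi)_{\xi\in\Xi}$ be a stable family with source $g\not\equiv0$. Let $\theta>0$, $T\ge0$ and $R\ge4(T+1)$ with $\supp g\subset Q_{R/4}$. Then there is a stable family $u'=u'_{\xi,\eta}$, $(\xi,\eta)\in\Xi\times\Xi'$, with source $g'\not\equiv0$, such that for all $(\xi,\eta)$:
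\begin{itemize}
\item[(i)] $\|g'\|_1\le\theta$, $\ \|u'-u_\xi\|_{L^1(Q_R)}\le\theta$ and $\|(u')_+^p-(u_\xi)_+^p\|_1\le C_*\|g\|_1+\theta$.
\item[(ii)] $\int_{Q_R}|u'|^{p+1}\d x\ge1/\theta$.
\item[(iii)] Every point of $\supp g'$ has distance at most $\theta$ from a point $x+se_k$ with $x\in\supp g$, $k\in\pi(x)$ and $s\in[R,2R]$.
\item[(iv)] If $\supp g\subset\Omega_{T+1}$, then $Gg'\le\theta$ and $G|(u')_+^p-(u_\xi)_+^p|\le C_*Gg+\theta$ on $Q_T$.
\end{itemize}
\end{proposition}

For each of the finitely many pairs $\{k,l\}$ we fix, once and for all, a family from Proposition~\ref{prop:model}. The proof has three parameters, chosen in this order: a small $\delta$, a large $\kappa$ and a small $\lambda$. Constants $C_*$ depend only on the orders and the fixed families. Constants $C$ may also depend on the family $(u_\xi)$ and on $g$, $R$, $T$, but not on $\delta,\kappa,\lambda,\xi,\eta$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\lambda\to0$ for fixed $\delta$ and $\kappa$. They are uniform in $\xi$, $\eta$ and the index of the bubble.

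\subsection{The centres}
Let $\nu$ be the length measure on the segments $\{se_k:R\le s\le2R\}$, $k\le d_1$. Given points $x_1,\dots,x_N$, we put
\[
Z_j=\lambda^aG_\lambda(\cdot-x_j),\qquad Z_j^\nu=Z_j*\nu,\qquad B_j=M_{\kappa\lambda}(x_j).
\]
The function $Z_j$ is the rescaling of $Z$ to $M_\lambda(x_j)$. Note that
\begin{align}\label{eq:pair}
\la Z_j,f\ra\le\lambda^aGf(x_j)\qquad\text{for }f\ge0 .
\end{align}
Define $\rho$ by $\rho^\beta=\lambda^a/\|g\|_\infty$, so that $\lambda\ll\rho\ll1$. We tile $\R^d$ by the grid of cells $D_\rho(m+[0,1)^d)$, $m\in\mathbb Z^d$.

\begin{lemma}\label{lem:points}
For small $\lambda$ there are points $x_1,\dots,x_N\in\supp g$, at most one in each cell, such that:
\begin{itemize}
\item[(a)] $\lambda^a\sum_j\delta_{x_j}$ converges weakly to $g\d x$ as $\lambda\to0$.
\item[(b)] $\sum_{j\ne i}(Z_j+Z_j^\nu)(x_i)\le\log(1/\lambda)$ for every $i$.
\item[(c)] If $\supp g\subset\Omega_{T+1}$, then $\sum_jZ_j\le C_*Gg+o(1)$ and $\sum_jZ_j^\nu\le C$ on $Q_T$.
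\end{itemize}
\end{lemma}

\begin{proof}
Independently in each cell, place at most one random point with the sub-probability density $\lambda^{-a}g$. For bounded $\varphi$, the sum $\lambda^a\sum_j\varphi(x_j)$ has mean $\la g,\varphi\ra$ and variance $O(\lambda^a)$. So (a) holds in probability. Furthermore,
\[
\mathbb E\sum_i\sum_{j\ne i}(Z_j+Z_j^\nu)(x_i)\le\lambda^{-a}\la g,Gg+Gg*\nu\ra\le C\lambda^{-a}.
\]
Hence the expected number of points that violate (b) is $o(\lambda^{-a})$. Deleting them gives (b), preserves (a) and decreases the sums in (c).

It remains to prove that (c) holds before deletion with probability tending to one. Let $x\in Q_T$ and $y\in\Omega_{T+1}$. At least $d_1-1$ nonlocal coordinates of $x-y$ have modulus at least $1$. By Assumption~\ref{ass}, for $t\le1$,
\[
h_t(x-y)\le Ct^{d_1-1-1/\alpha_0-d_2/2}\le Ct^{-2-1/\alpha_0}.
\]
Thus $Z_j(x)\le C\lambda^{2\sigma}$, where $2\sigma=a-1-1/\alpha_0>0$.

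A sum $\Sigma$ of independent variables with values in $[0,b]$ satisfies $\mathbb Ee^{\Sigma/b}\le e^{2\mathbb E\Sigma/b}$. Therefore $\sum_jZ_j(x)\le2Gg(x)+\lambda^\sigma$ outside an event of probability $\exp(-c\lambda^{-\sigma})$. Apply this at the centres of $C\lambda^{-\beta}$ boxes $M_\lambda(x)$ covering $Q_T$. Then use \eqref{eq:slow} and the continuity of $Gg$. The same argument applies to $Z_j^\nu$, because $\supp g+\supp\nu\subset\Omega_{T+1}$.
\end{proof}

By (b), the boxes $B_j$ are disjoint for small $\lambda$.

\subsection{The approximate solution}
To the point $x_j$ we attach the objects of Section~\ref{sec:bubble} for the pair $\pi(x_j)$ and the number $\delta$. Let $\Theta_j$ be the polyhedron, $\Xi'=\prod_j\Theta_j$ and $\eta=(\eta^1,\dots,\eta^N)\in\Xi'$. Let $w_j=Gf_j$, $\ell^j=(\ell^j_i)_i$ and $y^{0,j}$ be the rescalings to $M_\lambda(x_j)$ of $w_{\eta^j}$, of its constraints and of $\one_{M_1}$. Then $|w_j|\le C_*Z_j$ and $|f_j|+|\ell^j|+y^{0,j}\le C_*Z_j^p$. From now on $\ell^0$ denotes the constraints of the old family.

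Fix $a'$ with $1+1/\alpha_0<a'<a$ and put $\eps=\lambda^{a'}$. Let $\gamma_j$ be the rescaling of $\eps\gamma^\lambda$ to $M_\lambda(x_j)$. We define
\[
g'=\sum_j\gamma_j,\qquad\bar u=u_\xi-Gg+\sum_jw_j,\qquad W=Z+\sum_jZ_j+\delta^{-1}Gg' .
\]
Neither $g'$ nor $W$ depends on $(\xi,\eta)$, and $|\bar u|\le CW$.

On its tube in direction $i$, the function $\gamma_j$ is $O(\eps\lambda^{-a-2})$. There, $\lambda^a(h_\lambda*\nu)(\cdot-x_j)$ is bounded below by a multiple of $\lambda^{-a-1+1/\alpha_i}$. Since $a'>1+1/\alpha_i$, we obtain
\begin{align}\label{eq:gsmall}
\gamma_j\le o(1)\lambda^a(h_\lambda*\nu)(\cdot-x_j),\qquad G\gamma_j\le o(1)Z_j^\nu,\qquad\|g'\|_1=o(1).
\end{align}
Together with Lemma~\ref{lem:points}(b) and \eqref{eq:slow}, this gives
\begin{align}\label{eq:core}
W-Z_j=o(\lambda^{-a})\quad\text{and}\quad W\le2Z_j\qquad\text{on }B_j .
\end{align}

\begin{lemma}\label{lem:W}
For small $\lambda$, we have $\|W\|_p\le C$ and
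\begin{align}
\|P_tW\|_\infty&\le C\lambda^a(\lambda+t)^{1-\beta}+C(1+t)^{1-\beta}\qquad(t\ge0),\label{eq:PW}\\
\lambda^a\Big\|\sum_jZ_j\one_{B_j^c}\Big\|_\infty&\le3^d\sup_{M_\kappa^c}Z+o(1).\label{eq:off}
\end{align}
If $0\le X\le CW$ and $s\ge1$, then
\begin{align}\label{eq:kato}
\|X^{p-1}\|_*\le\frac Cs+Cs\big(\lambda^a\|X\|_\infty+\|X\|_p\big)^{p-1}.
\end{align}
In particular, $\|W^{p-1}\|_*\le C$.
\end{lemma}

\begin{proof}
Fix $x$, and consider the suprema of $h_t^k(x_k-\cdot)$ over the intervals of the grid. The three intervals nearest to $x_k$ contribute at most $Ct^{-1/\alpha_k}$. By monotonicity, all the others together contribute at most $\rho^{-1/\alpha_k}$. As $N\le C\lambda^{-a}$, this gives
\begin{align}\label{eq:sumh}
\lambda^a\sum_jh_t(x-x_j)\le C\lambda^at^{-\beta}+C\min\{1,t^{-\beta}\}.
\end{align}
Integration in $t$ and \eqref{eq:gsmall} yield \eqref{eq:PW}. The left-hand side of \eqref{eq:sumh} is bounded in $L^1$. Its $L^p$ norm is thus at most a constant times the right-hand side raised to the power $1/(a+1)$. Integrating over $t>\lambda$, we get $\|W\|_p\le C$.

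At most $3^d$ points $x_j$ lie in the cell of $x$ or in a neighbouring cell. They give the first term in \eqref{eq:off}. For the other points and $t\le\rho$, the same argument gives $\sum_jh_t(x-x_j)\le Ct^{-\beta}(t/\rho)^{1/2}$. Using \eqref{eq:sumh} for $t>\rho$, we see that their contribution is $o(1)$.

By Jensen's inequality, $\|X^{p-1}\|_*\le\int_0^\infty\|P_tX\|_\infty^{p-1}\d t$. For $t<s\lambda$ we use $\|P_tX\|_\infty\le\|X\|_\infty$. For $s\lambda\le t\le1/s$, the integrand is at most $C(\lambda t^{-2}+1)$ by \eqref{eq:PW}. For $t>1/s$ we use $\|P_tX\|_\infty\le Ct^{-\beta/p}\|X\|_p$ and $1<\beta(p-1)/p<2$. This proves \eqref{eq:kato}.
\end{proof}

The next lemma says that, outside the cores $B_j$, the cloud imitates $Gg$. Put
\[
X_0=\sum_jw_j\one_{B_j^c}-Gg,\qquad X=|X_0|+\Big(\sum_jZ_j^p\one_{B_j^c}\Big)^{1/p}+Z\one_{\bigcup_jB_j},\qquad\delta_1=\delta^{(p-1)/2}.
\]

\begin{lemma}\label{lem:X}
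If $\kappa$ is large and $\lambda$ is small, then $\|X\|_p\le C\delta$ and $\|X^{p-1}\|_*\le C\delta_1$.
\end{lemma}

\begin{proof}
We have $X\le CW$, and \eqref{eq:off} gives $\lambda^a\|X\|_\infty\le\delta$. By \eqref{eq:kato} with $s=1/\delta_1$, it suffices to prove the $L^p$ bound. The last two terms of $X$ are small in $L^p$, since $Z\in L^p$ and $|\bigcup_jB_j|=o(1)$.

Let $s\ge1$, $f=\sum_jf_j$ and $k_j=w_j-P_{s\lambda}w_j$. Then
\[
X_0=\sum_jk_j\one_{B_j^c}-\sum_j(P_{s\lambda}w_j)\one_{B_j}+\int_{s\lambda}^{1/s}P_tf\d t+\big(G_{1/s}*f-Gg\big)=:I_1+I_2+I_3+I_4 .
\]
The function $|k_j|$ is bounded by a multiple of the rescaling of $k=\int_0^sP_t(Z^p)\d t$, where $k\in L^1$ and $k\le CZ$. Hence $\|I_1\|_\infty\le C\lambda^{-a}$ and $\|I_1\|_1\le C\lambda\int_{M_\kappa^c}k\d x$. It follows that $\|I_1\|_p^p\le C\int_{M_\kappa^c}k\d x$.

The boxes $B_j$ are disjoint, so $\|I_2\|_p\le C\|P_sZ\|_p$. By \eqref{eq:sumh} and $\|f\|_1\le C$,
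\[
\|I_3\|_p\le C\int_{s\lambda}^{1/s}(\lambda^at^{-\beta}+1)^{\frac1{a+1}}\d t\le Cs^{-\frac a{a+1}}.
\]

Translations of $G_{1/s}$ are continuous in $L^p$. With $m_j=\int f_{\eta^j}\d x$, we therefore have
\[
G_{1/s}*f=\lambda^a\sum_jm_jG_{1/s}(\cdot-x_j)+o(1)\quad\text{in }L^p .
\]
Since $|m_j-1|\le\delta$, Lemma~\ref{lem:points}(a) gives $\|I_4\|_p\le\delta\|Gg\|_p+\|g\|_p/s+o(1)$. Now choose first $s$, then $\kappa$, and then $\lambda$.
\end{proof}

\section{Gluing}\label{sec:glue}

We now correct $\bar u$ to a family with source $g'$ and show that this family is stable. Put
\[
V_0=p(u_\xi)_+^{p-1},\qquad V_j=p(w_j)_+^{p-1},\qquad\cV=V_0+\sum_{j=1}^NV_j\one_{B_j}.
\]
The main point of the following linear estimate is that its constant does not depend on $N$.

\begin{lemma}\label{lem:cloudlin}
Let $\kappa$ be large and $\lambda$ small. If $e\in L^q$ satisfies $G|e|\le W$, and if $|\omega^j|\le1$ for $0\le j\le N$, then the system
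\[
z=G\Big(\cV z+e+\sum_{j=0}^Nb^j\cdot\ell^j\Big),\qquad\la\ell^j,z\ra=\omega^j\quad(0\le j\le N)
\]
has a unique solution with $z\in L^{p+1}$. It satisfies $|z|\le CW$ and $\max_j|b^j|\le C$.
\end{lemma}

\begin{proof}
By the Fredholm alternative, it suffices to prove the estimate for a given solution. Lemma~\ref{lem:decay}, applied to $z-Ge$, shows that $z$ is bounded. Hence
\[
m=\max_{1\le j\le N}\Big(\|z/Z_j\|_{L^\infty(B_j)}+|b^j|\Big)
\]
is finite. The functions $\sigma_j=V_j\one_{B_j}z+b^j\cdot\ell^j$, $j\ge1$, satisfy $|\sigma_j|\le CmZ_j^p$. We also have $\la Z,|e|\ra\le P_1W(0)\le C$. Lemma~\ref{lem:green} for the old family, with datum $e+\sum_j\sigma_j$, gives
\[
|z|\le C(1+m)W,\qquad|b^0|\le C(1+m).
\]
For $j\ge1$, write the equation as $z=G(V_jz+e_j+b^j\cdot\ell^j)$ with
\[
e_j=e+V_0z+b^0\cdot\ell^0+\sum_{i\ne j}\sigma_i-V_j\one_{B_j^c}z .
\]
By Lemma~\ref{lem:3G},
\[
G|e_j|\le W+C(1+m)\big(G(V_0W)+(W-Z_j)+\tau_\kappa W\big).
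\]
The weight $W$ is the potential of a function with integral at most $C$, so $\|V_0W\|_1\le C\|V_0\|_*\le C$. Then \eqref{eq:PW} gives
\[
G(V_0W)\le C\int_0^1\|P_tW\|_\infty\d t+C\|V_0W\|_1=o(\lambda^{-a}).
\]
By \eqref{eq:core}, $G|e_j|\le\big(2+C(1+m)(\tau_\kappa+o(1))\big)Z_j$ on $B_j$. We apply the rescaled Lemma~\ref{lem:green} to $w_j$ and use \eqref{eq:pair}. This yields $m\le C+C(1+m)(\tau_\kappa+o(1))$. Hence $m\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
\textbf{Step 1: The new family.} We have $\bar u=u_\xi+\sum_jw_j\one_{B_j}+X_0$ with $|u_\xi|\le CZ$, and the boxes $B_j$ are disjoint. Since $1<p<2$ and $X\le CW$, it follows that
\begin{align}\label{eq:err}
|p\bar u_+^{p-1}-\cV|\le CX^{p-1},\qquad\Big|\bar u_+^p-(u_\xi)_+^p-\sum_j(w_j)_+^p\Big|\le CW^{p-1}X\le CX^{p-1}W .
\end{align}
Moreover,
\begin{align}\label{eq:L1}
\|\bar u-u_\xi-X_0\|_1\le\sum_j\|w_j\|_{L^1(B_j)}=O(\lambda).
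\end{align}
Thus $|\la\ell^0,\bar u\ra|\le C\delta$ by Lemma~\ref{lem:X}. For $j\ge1$, the function $\ell^j$ is supported in $B_j$ if $\kappa$ is large, and \eqref{eq:core} gives $\la\ell^j,\bar u\ra=o(1)$.

The function $u'=\bar u+\varphi$ satisfies the equation and the constraints of Definition~\ref{def:fam}(i) with source $g'$ exactly if $\varphi$ solves the system of Lemma~\ref{lem:cloudlin} with
\[
\omega^j=-\la\ell^j,\bar u\ra,\qquad e=e(\varphi):=(\bar u+\varphi)_+^p-(u_\xi)_+^p-\sum_j(w_j)_+^p-\cV\varphi+g' .
\]
Here the $b^j$ are the changes of the multipliers. By \eqref{eq:err} and Lemmas~\ref{lem:3G}, \ref{lem:W} and \ref{lem:X}, for $|\varphi|,|\tilde\varphi|\le rW$ we have
\[
G|e(0)|\le C\delta_1W,\qquad G|e(\varphi)-e(\tilde\varphi)|\le C(\delta_1+r^{p-1})\|(\varphi-\tilde\varphi)/W\|_\infty W .
\]
Let $r$ be a large multiple of $\delta_1$ and let $\delta$ be small. The contraction principle gives a unique solution in the ball $|\varphi|\le rW$, and
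\begin{align}\label{eq:phi}
|\varphi|\le C\delta_1W,\qquad\max_j|b^j|\le C\delta_1 .
\end{align}

We check the remaining parts of Definition~\ref{def:fam}. For fixed $\lambda$, the functions $u'$ are potentials of functions bounded by $C_\lambda Z^p$. They therefore form a relatively compact subset of $L^{p+1}$, and uniqueness implies continuity in $(\xi,\eta)$. The pairings of $u'$ with the old functions $y_i^0$ and with $y^{0,j}$ differ by at most $C\delta_1$ from those of $u_\xi$ and $w_j$. So they have a positive lower bound independent of $\lambda$. Finally, $\|p(u')_+^{p-1}-\cV\|_*\le C\delta_1^{p-1}$. A solution $z$ of the homogeneous linearized system satisfies $\|z/W\|_\infty<\infty$ by Lemma~\ref{lem:decay}, and $\|z/W\|_\infty\le C\delta_1^{p-1}\|z/W\|_\infty$ by Lemma~\ref{lem:cloudlin}. Hence it is trivial. We have obtained a family. Let $\Phi'$ be its reduced energy.

\textbf{Step 2: The old parameters.} By \eqref{eq:grad} and Step 1, $|\nabla_\xi\Phi'-\nabla\Phi|\le C\delta_1$. Let $\xi^*$ minimize $\Phi$. If $\delta$ is small, integration along a path in $\Xi$ gives
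\begin{align}\label{eq:oldstable}
\Phi'(\xi,\eta)>\Phi'(\xi^*,\eta)\qquad\text{for all }\xi\in\partial\Xi,\ \eta\in\Xi' .
\end{align}

\textbf{Step 3: The force on one bubble.} Fix $j\ge1$. We have to determine the derivatives of $\Phi'$ in $\eta^j$ up to $o(\eps)$, which is much finer than \eqref{eq:phi}. Put
\[
\zeta=u'-w_j,\qquad Y=W-Z_j,\qquad Y_0=Y-\delta^{-1}G\gamma_j .
\]
Both $Y$ and $Y_0$ are potentials of nonnegative functions. We have
\begin{align}\label{eq:zeta}
\zeta=G(V_j\zeta+e+b^j\cdot\ell^j),\qquad\la\ell^j,\zeta\ra=0,\qquad e=\gamma_j+\cN+e_1 .
\end{align}
Here $\cN=(w_j+\zeta)_+^p-(w_j)_+^p-V_j\zeta$ satisfies $|\cN|\le C|\zeta|^p$. The term $e_1$ collects the sources $\gamma_i$ with $i\ne j$ and the multiplier terms of all other constraints. Thus $G|e_1|\le CY_0$.

By \eqref{eq:phi}, $|\zeta|\le C\delta_1Z_j+CY$. Consequently,
\[
|\zeta|^p\le C\delta_1^{p-1}Z_j^{p-1}|\zeta|+CY^p .
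\]
Since $Y\ge Z$, the number $\|\zeta/Y\|_\infty$ is finite. Lemmas~\ref{lem:green} and \ref{lem:3G} show that it is at most $C+C\delta_1^{p-1}\|\zeta/Y\|_\infty$. Hence $|\zeta|\le CY$, and $|\cN|\le CY_0^p+C\delta^{-p}(G\gamma_j)^p$.

By \eqref{eq:pair}, Lemma~\ref{lem:3G}, Lemma~\ref{lem:points}(b) and $a'<a$,
\[
\la Z_j,Y_0^p+|e_1|\ra\le C\lambda^aY_0(x_j)\le C\lambda^a\log(1/\lambda)=o(\eps).
\]
Lemma~\ref{lem:tube} gives $\la Z_j,\gamma_j\ra=O(\eps)$. By \eqref{eq:gsmall} and \eqref{eq:kato}, $\|(G\gamma_j)^{p-1}\|_*=o(1)$. Therefore
\[
\la Z_j,(G\gamma_j)^p\ra=\big\la G\big((G\gamma_j)^{p-1}Z_j\big),\gamma_j\big\ra\le C\|(G\gamma_j)^{p-1}\|_*\la Z_j,\gamma_j\ra=o(\eps).
\]
Using Lemma~\ref{lem:green} once more, we arrive at
\begin{align}\label{eq:force}
\la Z_j,|e-\gamma_j|\ra=o(\eps),\qquad|b^j|+|\la y^{0,j},\zeta\ra|=O(\eps).
\end{align}

\textbf{Step 4: The new parameters.} Let $\partial$ be the derivative with respect to the $i$-th component of $\eta^j$. Write $z=\partial w_j$, $c=c(\eta^j)$, $b=b^j$ and $y=y^{0,j}$. Then
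\[
z=G(V_jz-c_iy+\partial c\cdot\ell^j),\qquad\la\ell_k^j,z\ra=\delta_{ik}\la y,w_j\ra ,
\]
and $|z|\le CZ_j$ by Lemma~\ref{lem:green}. Comparing with \eqref{eq:zeta} and using the symmetry of $G$, we find
\[
\la z,e\ra+b_i\la y,w_j\ra=-c_i\la y,\zeta\ra .
\]
By \eqref{eq:grad} and \eqref{eq:force}, it follows that
\begin{align*}
\partial\Phi'=(c_i+b_i)\la y,w_j+\zeta\ra&=\partial\Phi_0(\eta^j)-\la z,e\ra+b_i\la y,\zeta\ra\\
&=\partial\big(\Phi_0(\eta^j)-\la w_j,\gamma_j\ra\big)+o(\eps).
\end{align*}
By Lemma~\ref{lem:tube}, $\la w_j,\gamma_j\ra=\eps\la f_{\eta^j},H\ra+o(\eps)$. Integrate along a path in $\Theta_j$ and use \eqref{eq:barrier}. For small $\lambda$, replacing any $\eta^j\in\partial\Theta_j$ by $\eta^*$ strictly decreases $\Phi'$, whatever the values of the other parameters. Together with \eqref{eq:oldstable}, this shows that no boundary point of $\Xi\times\Xi'$ minimizes $\Phi'$. The new family is stable.

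\textbf{Step 5: The estimates.} By \eqref{eq:err} and \eqref{eq:phi},
\[
|(u')_+^p-(u_\xi)_+^p|\le C_*\sum_jZ_j^p+CX^{p-1}W+C\delta_1W^p .
\]
The integral of the right-hand side is at most $C_*\lambda^aN+C\delta_1$, and $\lambda^aN\to\|g\|_1$. Its potential is at most $C_*\sum_jZ_j+C\delta_1W$. Also, $\|u'-u_\xi\|_{L^1(Q_R)}\le C\delta_1$ by \eqref{eq:L1}, \eqref{eq:phi} and Lemma~\ref{lem:X}. In view of \eqref{eq:gsmall} and Lemma~\ref{lem:points}(c), assertions (i) and (iv) hold for small $\delta$ and $\lambda$.

Assertion (iii) follows from \eqref{eq:gamma}. Finally, $\la y^{0,j},u'\ra$ has a positive lower bound independent of $\lambda$. By H\"older's inequality, so does $\int_{B_j}|u'|^{p+1}\d x$. Since $N\to\infty$, we obtain (ii).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to iterate Proposition~\ref{prop:step} and to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
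Positive solutions satisfy \eqref{eq:super}. By Fatou's lemma, so do their limits in $L^1_\loc$.

Conversely, let $v$, $K$ and $\theta<1$ be given. Lemma~\ref{lem:start} provides a stable family $u^0$ with source $g_0$ and $\|u^0-v\|_{L^1(K)}<\theta/2$. We construct stable families $(u^n_\xi)_{\xi\in\Xi_n}$ with sources $g_n$ by applying Proposition~\ref{prop:step} with the following parameters.
\begin{itemize}
\item $R_n\ge4(n+1)$ is increasing, and $K\cup\supp g_n\subset Q_{R_n/4}$.
\item $T_n$ is the largest integer in $[0,n]$ with $\supp g_n\subset\Omega_{T_n+1}$, and $T_n=0$ if there is none.
\item $\theta_n=2^{-n-2}\min\{\theta,r_0,\dots,r_{n-1}\}$.
\end{itemize}
The number $r_n>0$ is fixed after the $n$-th step. It is chosen such that every function within distance $r_n$ of the family $u^{n+1}$ in $L^1(Q_{R_n})$ has $\int|u|^{p+1}\d x\ge2^n$. This is possible by (ii), compactness and Fatou's lemma.

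\textbf{Step 1: The sources escape.} Let $\mathsf n(x,T)$ be the number of indices $k\le d_1$ with $|x_k|<T$. Let $T\le R_n/2$ and $y\in\supp g_{n+1}$. By (iii) and the definition of $\pi$, there is $x\in\supp g_n$ with
\[
\mathsf n(y,T-\theta_n)\le\max\{1,\mathsf n(x,T)-1\}.
\]
Hence $\supp g_{n+d_1}\subset\Omega_{R_n/2-1}$, and so $T_n\to\infty$.

\textbf{Step 2: The limit.} Let $\xi^n\in\Xi_n$ minimize the reduced energy, and put $U_n=u^n_{\xi^n}$. Then $U_n\ge0$ and $U_n=G(U_n^p+g_n)$. Each $\Xi_{m+1}$ has $\Xi_m$ as its first factor. Along a subsequence, the projection of $\xi^n$ to $\Xi_m$ converges for every $m$. Let $v_m$ be the member of the $m$-th family at the limit parameter, and let $F_m=(v_m)_+^p$. By (i),
\[
\|F_{m+1}-F_m\|_1\le C_*\theta_{m-1}+\theta_m\qquad(m\ge1).
\]
So $F_m$ converges in $L^1(\R^d)$ to a function $F\ge0$. The bounds in (i) are uniform in the parameters, and $\xi\mapsto(u^m_\xi)_+^p$ is continuous into $L^1$. Therefore $U_n^p\to F$ in $L^1$ along the subsequence. Since $\|g_n\|_1\to0$, it follows that $U_n\to u:=GF$ in $L^1_\loc$. Hence $u^p=F$ almost everywhere. This shows that $u\in L^p$ and that $u=G(u^p)$ at every point. In the same way, $v_m\to u$ in $L^1_\loc$.

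\textbf{Step 3: Properties of the limit.} Fix $T$. By Step 1 and (iv), for all large $m$,
\[
G|F_{m+1}-F_m|\le C_*\theta_{m-1}+\theta_m\qquad\text{on }Q_T .
\]
The continuous functions $GF_m$ therefore converge locally uniformly to $u$. So $u$ is finite and continuous.

By (i), $\|u-u^0\|_{L^1(K)}\le\theta/2$ and $\|u-v_{n+1}\|_{L^1(Q_{R_n})}\le r_n$ for all $n$. Hence $\|u-v\|_{L^1(K)}<\theta$ and $\int u^{p+1}\d x=\infty$. In particular $u\not\equiv0$, so $u=G(u^p)>0$. Since $u\in L^p\setminus L^{p+1}$, it is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The set of supersolutions is convex, which gives (i).

For (ii), take $U\in\cM$ and $v=(d+1)^{-1}\big(U+\sum_kU(\cdot-se_k)\big)$ with $s$ large. The function $U$ is continuous and tends to zero at infinity. So $v$ is not unimodal on any line parallel and close to a coordinate axis. Unimodality on almost every line in a fixed direction is preserved under almost everywhere convergence. Hence every positive solution that is close enough to $v$ has the stated property.

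For (iii), rescale a solution with infinite energy to $M_\lambda$ and let $\lambda\to0$.
\end{proof}

\appendix
\section{Compactness of the set of extremals}

For completeness we prove the compactness statement used in Section~\ref{sec:bubble}. The argument is the classical one, based on a refined Sobolev inequality as in \cite{GMO97}. For existence in the purely nonlocal case, see also \cite{CKW23}.

\begin{lemma}\label{lem:extremals}
There is a nonempty compact set $\cM_0\subset L^{p+1}$ such that $\cM$ consists of the rescalings of the elements of $\cM_0$.
\end{lemma}

\begin{proof}
Let $u\in\dot H$ and $m=\sup_tt^a\|P_tu\|_\infty<\infty$. For $\tau>0$, define $t$ by $mt^{-a}=\tau/2$. Then $|\{|u|>\tau\}|\le4\tau^{-2}\|u-P_tu\|_2^2$. Integrating against $\tau^p\d\tau$ and using Plancherel's theorem, we obtain
\[
\|u\|_{p+1}^{p+1}\le Cm^{p-1}\int_0^\infty t^{-2}\|u-P_tu\|_2^2\d t\le Cm^{p-1}\cE(u,u).
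\]
Let $u_n\ge0$ be a minimizing sequence for the Sobolev inequality with $\int u_n^{p+1}\d x=S^\beta$. After rescaling, $P_1u_n(0)\ge c$ for large $n$, where $c>0$ depends only on the orders.

Since $\|u-P_tu\|_2^2\le t\,\cE(u,u)$, the embedding $\dot H\subset L^2_\loc$ is compact. So a subsequence converges weakly and almost everywhere to some $u\ne0$. Let $\vartheta=S^{-\beta}\int u^{p+1}\d x\in(0,1]$. The Brezis--Lieb lemma \cite{BrLi83} and the Sobolev inequality give
\[
1\ge\vartheta^{2/(p+1)}+(1-\vartheta)^{2/(p+1)}.
\]
Thus $\vartheta=1$, the convergence is strong, and $u\in\cM$. The same argument shows that $\cM_0=\{U\in\cM:P_1U(0)\ge c\}$ has the required properties.
\end{proof}

\end{document}
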